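# The selection consistency of edge cross-validation for block models and low-rank networks

Claude

*Autonomous unpublished manuscript*

*Abstract:* Edge cross-validation (ECV) is a standard way to choose the number of communities or the latent dimension of a network. Its known guarantees exclude only underestimation, and it has been open whether network cross-validation can exclude overestimation without an added penalty. We show that it can. For stochastic block models, we hold the candidate partitions fixed and refit them on a vanishing construction set. This is consistent when the expected degree grows faster than $\log n$, for every clustering rule that is exact at the true number of communities. The published ECV algorithm is consistent for all such rules when its training fraction is of smaller order than the edge density. For a single split, the conditions on the construction fraction are sharp. For rank selection, we prove that the published algorithm is consistent as it stands, including at its default training fraction, when the expected degree grows faster than $\log n$.

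## 1. Introduction

Networks are a common form of data in the social and biological sciences. Most models for them contain an integer that must be chosen before anything else is estimated, such as the number of communities in a stochastic block model or the dimension of a random dot product graph. Too small a value merges distinct groups, and too large a value reports structure that is only noise.

Consistent choices are available through penalized likelihood (Wang and Bickel, 2017), goodness-of-fit tests (Lei, 2016; Jin et al., 2023) and eigenvalue methods (Le and Levina, 2022; Chen et al., 2021). These rely on a penalty, a null distribution or a spectral threshold derived for the model at hand.

Cross-validation (CV) needs none of these, and it is widely used for that reason. Chen and Lei (2018) introduced a version that splits the nodes. Li, Levina and Zhu (2020) introduced edge cross-validation (ECV), which splits the node pairs. Both papers prove only that the selected model is not too small. The same is true of the later schemes of Chakrabarty, Sengupta and Chen (2025) and Wang and Wang (2026), and the latter lists the exclusion of overestimation as an open question. Yang, Chen and Yang (2025) obtain two-sided consistency by adding a complexity penalty, whose order must lie in a window depending on the unknown density. To our knowledge, no two-sided result is available when the validation loss alone is minimized.

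Our starting point is the leave-$n_v$-out CV of Feng and Yu (2019) for high-dimensional regression, which builds on Shao (1993). They first fix a short list of data-driven models. Each model is then refitted on a construction set much smaller than the validation set, so that one superfluous parameter costs more than the validation noise. We carry this idea to networks, with node partitions in place of variable subsets.

The paper makes two contributions.

1. For block models, we determine how small the construction set must be for CV to be consistent, whatever the clustering rule does when asked for too many clusters (Theorems 1 and 2). The result covers both the published algorithm and a refitted version that works in sparse graphs.
2. For rank selection, we prove that the published algorithm is consistent without modification (Theorem 3). The previous guarantee was one-sided and required degrees of larger order than $n^{1/3}\log^{4/3}n$. Ours is two-sided and requires degrees of larger order than $\log n$.

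We use the following notation. For a matrix $X$, $\|X\|$ and $\|X\|_F$ are the operator and Frobenius norms, and $s_k(X)$ is the $k$th largest singular value. We write $\langle X,Y\rangle$ for the trace inner product and $X\circ Y$ for the entrywise product. Subscripts that are sets denote subvectors and submatrices. The constant $c_0\in(0,1)$ is fixed. The positive constants $c$ and $C$ do not depend on $n$ and may change between lines. An event holds with high probability (w.h.p.) if its probability tends to one.

Section 2 describes the models and ECV. Section 3 treats block models, Section 4 treats rank selection, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2. Model setup and edge cross-validation

### 2.1. Model setup

We observe the symmetric adjacency matrix $A$ of a graph on $\{1,\dots,n\}$, with $A_{ii}=0$. The entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $P_{ij}$. The matrix $P$ is symmetric with entries in $[0,\rho]$, where $\rho=\rho_n\le1$.

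The target $K$ is either the number of communities or the rank of $P$. The candidates are $1,\dots,R$, where $K\le R$ and both numbers are fixed.

### 2.2. Edge cross-validation

Algorithm 1 is the procedure of Li, Levina and Zhu (2020) with squared error loss. In the block case we consider stochastic block model candidates only. A *block* of a partition is the set of node pairs joining two given clusters, or lying within one given cluster.

**Algorithm 1.** ECV with training fraction $\pi$ and $H$ splits.

- **S1.** For each pair $i<j$, draw $T_{ij}\sim\mathrm{Bernoulli}(\pi)$ independently. Put $V_{ij}=1-T_{ij}$, and let $Z$ be the symmetric matrix with $Z_{ij}=T_{ij}A_{ij}$ and zero diagonal.
- **S2.** For $k=1,\dots,R$, compute a fit $\hat P_k$ in one of two ways.
  - (a) *Block fit.* Compute from $Z$ a partition $\hat g_k$ into at most $k$ clusters. On each block, let $\hat P_k$ be the average of $A_{ij}$ over the pairs with $T_{ij}=1$. An empty average is zero.
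  - (b) *Rank fit.* Write $Z=\sum_l\mu_lu_lu_l^\top$ with orthonormal $u_l$ and $|\mu_1|\ge|\mu_2|\ge\cdots$. Put $Z_k=\sum_{l\le k}\mu_lu_lu_l^\top$ and $\hat P_k=Z_k/\pi$.
- **S3.** Compute $L_k=\sum_{i<j}V_{ij}(A_{ij}-\hat P_{k,ij})^2$.
- **S4.** Average $L_k$ over $H$ splits and output the smallest minimizer $\hat K$.

The recommended values are $\pi=0.9$ and $H=3$.

**Remark 1.** The partitions depend on the data only through the zero-filled matrix $Z$. This includes spectral clustering of the completed matrix $Z_k/\pi$. A zero in $Z$ may be a training non-edge or a held-out pair, so part of the split is still random after the candidates have been computed. Our proofs condition on $Z$ and use this remaining randomness. Conditioning on a degraded copy of the data is also the principle of data fission (Leiner et al., 2025).

## 3. Cross-validation with a small construction set

### 3.1. Key concepts

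Let $g=\{G_1,\dots,G_K\}$ be the true partition. Partitions are compared as collections of sets, without labels.

**Definition 1 (Clustering rule).** A clustering rule maps $Z$, together with any independent randomization, to partitions $\hat g_1,\dots,\hat g_R$, where $\hat g_k$ has at most $k$ clusters.

**Definition 2 (Refinement).** A partition is a refinement if each of its clusters lies within one community. It is a proper refinement if it also differs from $g$.

**Definition 3 (Selection consistency).** A method is selection consistent if $\mathrm{pr}(\hat K=K)\to1$.

A partition that is not a refinement gives a biased fit and is easy to reject. A proper refinement is a correct model with superfluous parameters, and it is the source of the difficulty. We assume nothing about how the rule divides a community. It may follow a noise eigenvector, isolate a single node, or balance the edge counts between the pieces.

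### 3.2. Methodology

**Algorithm 2.** Refitted ECV with training fraction $\pi$ and thinning rate $\gamma$.

- **S1.** Draw $T$ and compute $Z$ and $\hat g_1,\dots,\hat g_R$ as in Algorithm 1.
- **S2.** Keep each training pair independently with probability $\gamma$. The kept pairs form the construction set, with indicators $\chi_{ij}$. The construction fraction is $\pi_c=\gamma\pi$.
- **S3.** Holding $\hat g_k$ fixed, let $\hat P_k$ on each block be the average of $A_{ij}$ over the construction pairs in that block. An empty average is zero.
- **S4.** Compute $L_k$ and $\hat K$ as in Algorithm 1.

With $\gamma=1$, this is the published block algorithm. With small $\gamma$, the partitions still use the whole training graph, and only the block probabilities use the small sample. Unlike the candidate models of Feng and Yu (2019), our partitions are computed without the validation data, because $n$ free labels can adapt to a large amount of noise.

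The relevant scale can be seen as follows. Given $Z$, a block average is a ratio. If $\gamma\le1/2$, its numerator is random. If $\gamma=1$, the numerator is fixed, but the number of training non-edges in the denominator is still random. Define

$$
\nu=\begin{cases}\rho,&\gamma=1,\\ 1,&\gamma\le1/2,\end{cases}
\qquad \psi=\frac{\rho\nu}{\pi_c}.
$$

We show that a proper refinement costs at least of order $\psi$, however it was chosen. The validation noise at that cost is of order $\sqrt{\rho\psi}$. The cost therefore dominates when $\pi_c/\nu\to0$.

### 3.3. Theory

We use the following conditions.

**Condition 1 (Sampling).** $\pi\le1-c_0$ and $n\pi\rho/\log n\to\infty$.

The training graph thus has degrees of larger order than $\log n$. The fraction $\pi$ may be fixed or may tend to zero.

**Condition 2 (Block model).** $P_{ij}=\rho B_{ab}$ for $i\in G_a$ and $j\in G_b$. The fixed symmetric matrix $B$ has entries in $[0,1]$, and its rows are distinct and nonzero. Moreover, $\min_a|G_a|\ge c_0n$ and $\rho\le1-c_0$.

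The matrix $B$ may be singular, so $K$ may exceed the rank of $P$.

**Condition 3 (Recovery).** $\mathrm{pr}(\hat g_K=g)\to1$.

This concerns the rule only at the true $K$. Since $Z$ follows a block model with probabilities $\pi\rho B$, the literature on exact recovery applies to it. See Lei (2019) and Su, Wang and Zhang (2020) for spectral methods, and Abbe and Sandon (2015) for general $B$.

**Condition 4 (Construction set).** Either $\gamma=1$ for all $n$, or $\gamma\le1/2$ for all $n$. In addition, $n\pi_c\rho\to\infty$.

Under Condition 1, this holds for $\gamma=1$ and for $\gamma=1/\log n$.

**Theorem 1.** *Assume Conditions 1–4 and $\pi\rho\to0$, and let $H$ be fixed. If $\pi_c/\nu\to0$, then Algorithm 2 is selection consistent.*

Two cases are of particular interest.

- The published algorithm is consistent when $\log n/(n\rho)\ll\pi\ll\rho$. Such a $\pi$ exists when $n\rho\gg\sqrt{n\log n}$.
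- The refitted algorithm with $\pi=0.9$ and $\gamma=1/\log n$ is consistent whenever $\log n/n\ll\rho\ll1$. These choices involve no unknown quantity.

By Markov's inequality, the conclusion also holds for a majority vote over any number of splits.

**Theorem 2.** *Let $K=2$, $R\ge3$, $H=1$ and $|G_1|=|G_2|=n/2$, with $n$ divisible by four. Let $B_{11}=B_{22}=0$ and $B_{12}=1$. Assume Conditions 1, 2 and 4. If $\liminf\pi_c/\nu>0$, then some clustering rule satisfying Condition 3 has*
$$\liminf_{n}\mathrm{pr}(\hat K>K)>0.$$

Hence the condition $\pi_c/\nu\to0$ cannot be weakened in Theorem 1. In particular, if $n\rho=O(\sqrt{n\log n})$, no training fraction allowed by Condition 1 makes the single-split published algorithm consistent for all rules. The refitting step removes this obstruction.

## 4. Rank selection

**Condition 5 (Low rank).** $P$ has rank $K$ and $s_K(P)\ge c_0n\rho$.

This covers random dot product graphs, as well as degree-corrected and mixed membership block models of full rank, when their nonzero eigenvalues are of order $n\rho$. No eigenvalue gap, positive semidefiniteness or lower bound on individual degrees is required.

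**Theorem 3.** *Under Conditions 1 and 5, Algorithm 1 with the rank fit is selection consistent for any number $H=H_n$ of splits. The splits may depend on each other, provided each is independent of $A$ and has the law in S1.*

The theorem includes the default $\pi=0.9$, dense graphs, and CV with a fixed number of independently assigned folds.

No small construction set is needed here. A superfluous rank-one component has $n$ free parameters and costs of order $n\rho/\pi$, which is far above the validation noise. Such a cost is familiar from CV for factor models (Owen and Perry, 2009; Jin, Miao and Su, 2021).

The difficulty in a graph is that the cost is paid only on validation pairs. A star has rank two and is supported on its own edges, so fitting a star of training edges would cost nothing. Lemmas 4 and 5 show that the superfluous components always place a fixed share of their mass on validation pairs, even when the eigenvectors are localized.

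## 5. Discussion

Network CV can be selection consistent without a penalty. For the rank, the published algorithm already is. For the number of communities, it suffices to refit fixed partitions on a vanishing construction set, and for a single split this is necessary if the guarantee is to hold for every exact clustering rule.

Some questions are not settled here. The rule in Theorem 2 is built to hide its overfitting. We do not determine whether the published block algorithm is consistent at $\pi=0.9$ for the particular rule of spectral clustering. We also do not treat the deviance loss, growing $K$ or $R$, or the node-splitting and fission schemes. Our results are asymptotic, and we report no numerical study.

## Appendix

### A.1. Additional lemmas

Until the last step of the proof of Theorem 3, we consider a single split. Put

$$q=\pi\rho,\qquad \kappa=nq,\qquad Q=\pi P,\qquad W=Z-Q.$$

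The off-diagonal entries of $W$ are centered, and $W_{ii}=-Q_{ii}$. Define $\widetilde W_{ij}=W_{ij}/(1-Q_{ij})$ for $i\ne j$, and $\widetilde W_{ii}=1$. Note that $1-Q_{ij}\ge c_0$. Write

$$\langle X,Y\rangle_V=\sum_{i<j}V_{ij}X_{ij}Y_{ij},\qquad \|X\|_V^2=\langle X,X\rangle_V.$$

The first lemma collects known inequalities. Part (a) is from Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13). Part (b) is the convex concentration inequality of Talagrand (1995), with the median replaced by the root mean square. Part (c) is the standard bound on the largest binomial probability.

**Lemma 1.** *There is a universal constant $C$ for which the following hold.*

*(a) Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $b$ in absolute value. Let $\sigma^2=\max_i\sum_jEX_{ij}^2$. Then $\mathrm{pr}(\|X\|\ge C\sigma+t)\le n\exp\{-t^2/(Cb^2)\}$ for $t\ge0$.*

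*(b) Let $f\ge0$ be a convex $L$-Lipschitz function of independent variables, each ranging in an interval of length one. Then $\mathrm{pr}\{|f-(Ef^2)^{1/2}|>CLt\}\le4e^{-t^2}$ for $t\ge1$.*

*(c) A binomial variable with variance $\sigma^2$ falls in a given interval of length $\ell$ with probability at most $C(\ell+1)/\sigma$.*

Under Condition 1, part (a) and Bernstein's inequality give $E\|W\|^4\le C\kappa^2$ and, w.h.p.,

$$
\|W\|\le C\sqrt\kappa,\qquad \|\widetilde W\|\le C\sqrt\kappa,\qquad \max_i\sum_jZ_{ij}\le2\kappa. \tag{A.1}
$$

Let $\mathcal F$ be generated by $Z$ and the randomization of the clustering rule. Let $\mathcal G$ be generated by $\mathcal F$, $T$ and $\chi$. All fits are $\mathcal G$-measurable.

**Lemma 2.** *Given $\mathcal F$, the triples $(T_{ij},\chi_{ij},A_{ij})$, $i<j$, are independent. If $Z_{ij}=1$, then $V_{ij}=0$ and $\chi_{ij}\sim\mathrm{Bernoulli}(\gamma)$. If $Z_{ij}=0$, then $\chi_{ij}A_{ij}=0$ and*

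$$
\mathrm{pr}(V_{ij}=1\mid\mathcal F)=\frac{1-\pi}{1-Q_{ij}},\qquad
\mathrm{pr}(\chi_{ij}=1\mid\mathcal F)=\frac{\pi_c(1-P_{ij})}{1-Q_{ij}}.
$$

*Consequently, for symmetric $\mathcal F$-measurable $X$,*

$$
E\Big(\sum_{i<j}V_{ij}X_{ij}\Bigm|\mathcal F\Big)=\frac{1-\pi}{2}\Big(\sum_{i,j}X_{ij}-\langle\widetilde W,X\rangle\Big),\qquad
\mathrm{var}\Big(\sum_{i<j}V_{ij}X_{ij}\Bigm|\mathcal F\Big)\le\|X\|_F^2. \tag{A.2}
$$

*Given $\mathcal G$, the $A_{ij}$ with $V_{ij}=1$ are independent $\mathrm{Bernoulli}(P_{ij})$ variables. Hence, for $\mathcal G$-measurable $D$,*

$$
E\{\langle D,A-P\rangle_V^2\mid\mathcal G\}\le\rho\|D\|_V^2. \tag{A.3}
$$

*Proof.* The triples are independent, and $Z_{ij}$ is a function of the corresponding triple. Bayes' formula gives the conditional probabilities. In particular, $E(V_{ij}\mid\mathcal F)=(1-\pi)(1-\widetilde W_{ij})$ for $i\ne j$, which gives (A.2). Given $T$, the matrix $Z$ does not involve the validation entries of $A$, which gives the last assertion. ∎

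We also use the identity

$$
L_k-L_K=\|\hat P_k-\hat P_K\|_V^2+2\langle\hat P_k-\hat P_K,\hat P_K-P\rangle_V-2\langle\hat P_k-\hat P_K,A-P\rangle_V. \tag{A.4}
$$

### A.2. Proof of Theorem 1

Fix $k\ne K$. We work on the $\mathcal F$-measurable event on which (A.1) holds and $\hat g_K=g$. If $\hat g_k=g$, then $k>K$ and $L_k=L_K$. Since $H$ and $R$ are fixed and ties favor the smaller value, it suffices to show that otherwise $L_k>L_K$ w.h.p.

Put $D=\hat P_k-\hat P_K$ and $\delta=\hat P_K-P$. Each true block contains of order $n^2\pi_c$ construction pairs w.h.p., and $\chi$ is independent of $A$. Therefore

$$
\max_{i<j}|\delta_{ij}|=O_p(\delta_n),\qquad \delta_n^2=\frac{\rho}{n^2\pi_c}=\frac{\psi}{n^2\nu}. \tag{A.5}
$$

**Step 1: $\hat g_k$ is not a refinement.** Some cluster contains nodes $i\in G_a$ and $i'\in G_{a'}$ with $a\ne a'$. Choose $l$ with $B_{al}\ne B_{a'l}$. By Hoeffding's inequality, w.h.p. and simultaneously for all $i,i',l$, at least $cn$ nodes $j\in G_l\setminus\{i,i'\}$ have $V_{ij}=V_{i'j}=1$.

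For each such $j$ we have $\hat P_{k,ij}=\hat P_{k,i'j}$. The two squared errors thus sum to at least $(P_{ij}-P_{i'j})^2/2$, and so $\|\hat P_k-P\|_V^2\ge cn\rho^2$.

By (A.5) and Condition 4, $\|\delta\|_V^2=O_p(\rho/\pi_c)=o_p(n\rho^2)$. Hence $\|D\|_V^2\ge cn\rho^2$ w.h.p. By (A.3), the last two terms of (A.4) are $o_p(\|D\|_V^2)$. Thus $L_k>L_K$ w.h.p. This step does not use $\pi_c/\nu\to0$ or $q\to0$.

**Step 2: the cross term for a proper refinement.** Each block $b$ of $\hat g_k$ lies in a true block. So $P$, $\delta$ and $D$ are constant on it, with values $P_b$, $\delta_b$ and $D_b$. Suppose $b$ contains $N_b$ pairs, $z_b$ edges of $Z$, $f_b$ construction pairs and $v_b$ validation pairs. Evaluating $W$ on the indicator vectors of the clusters gives

$$
|z_b-\pi P_bN_b|\le C\sqrt{\kappa N_b}. \tag{A.6}
$$

Call $b$ *large* if $N_b\ge C_1\kappa$, and *small* otherwise. Since $q\to0$, we can fix $C_1$ so that (A.6) gives $z_b\le N_b/2$ for every large block. There are at most $R^2$ blocks and $\kappa\to\infty$. By Lemma 2, w.h.p.,

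$$
v_b\ge cN_b\quad\text{for all large }b. \tag{A.7}
$$

On each true block, $\hat P_K$ is the $f_b$-weighted average of the values of $\hat P_k$. Hence $\sum_bf_b\delta_bD_b=0$. With $\beta=(1-\pi)/\pi_c$, it follows that

$$
\langle D,\delta\rangle_V=\sum_b\delta_bD_b(v_b-\beta f_b). \tag{A.8}
$$

Lemma 2 gives

$$
E(v_b-\beta f_b\mid\mathcal F)=\frac{(1-\pi)(\pi P_bN_b-z_b)}{\pi(1-\pi P_b)},\qquad
\mathrm{var}(v_b-\beta f_b\mid\mathcal F)\le2\omega N_b,
$$

where $\omega=1/\pi$ if $\gamma=1$, and $\omega=1/(\pi\pi_c)$ otherwise. By (A.5)–(A.7), a large block contributes to (A.8) at most

$$
\|D\|_V\,O_p\{\delta_n(\sqrt\kappa/\pi+\sqrt\omega)\}=\|D\|_V\,o_p(\sqrt\psi).
$$

Here we used $\kappa/(n^2\nu\pi^2)\le1/(n\pi)\to0$ and $\omega/(n^2\nu)\to0$.

For a small block, we bound the two parts separately. First,

$$
|\delta_bD_b|v_b\le|\delta_b|\sqrt{C_1\kappa}\,\|D\|_V=\|D\|_V\,o_p(\sqrt\psi).
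$$

Second, $|D_b|\le1$ and $E(f_b\mid\mathcal F)\le\gamma N_b\le C_1\gamma\kappa$. Therefore

$$
|\delta_bD_b|\beta f_b=O_p(\delta_nn\rho)=O_p(\psi\sqrt{\rho\pi_c}/\nu)=o_p(\psi),
$$

because $\rho\le\nu$ and $\pi_c/\nu\to0$.

Finally, $\rho/\psi=\pi_c/\nu\to0$. Combining these bounds with (A.3) and (A.4) gives

$$
L_k-L_K\ge\|D\|_V^2-\|D\|_V\,o_p(\sqrt\psi)-o_p(\psi). \tag{A.9}
$$

**Step 3: the cost of a proper refinement.** We prove that, for every $\epsilon>0$,

$$
\mathrm{pr}(\hat g_k\text{ is a proper refinement},\ \|D\|_V^2\le\epsilon\psi)\le C\sqrt\epsilon+o(1). \tag{A.10}
$$

Choose a community $G_a$ that is divided, and choose $l$ with $B_{al}>0$. Let $S_1$ be the largest cluster in $G_a$, and let $S_2$ be another cluster in $G_a$. Let $S_3$ be the largest cluster in $G_l$, taking $S_3=S_1$ if $l=a$. These choices are $\mathcal F$-measurable.

Let block 1 join $S_1$ to $S_3$, and let block 2 join $S_2$ to $S_3$. They are distinct and lie in the same true block, whose probability is $P_*\asymp\rho$. We have $N_1\ge cn^2$ and $N_2\ge cn|S_2|$. Both blocks are large, since $\kappa=o(n)$. If $x_1$ and $x_2$ are their fitted values, then $D_1-D_2=x_1-x_2$, and (A.7) gives

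$$
\|D\|_V^2\ge cN_2(x_1-x_2)^2.
$$

Let $X_t$ and $Y_t$ count the construction edges and non-edges in block $t$, so that $x_t=X_t/(X_t+Y_t)$. Given $\mathcal F$, these four counts are independent, with

$$
X_t\sim\mathrm{Bin}(z_t,\gamma),\qquad Y_t\sim\mathrm{Bin}(N_t-z_t,\pi'),\qquad
\pi'=\frac{\pi_c(1-P_*)}{1-\pi P_*}\in[c_0\pi_c,\pi_c].
$$

By (A.6), $z_1=\pi P_*N_1\{1+o(1)\}$. Hence $x_1=P_*\{1+o_p(1)\}$, and $c\rho\le x_1\le1-c$ w.h.p.

Put $m=\pi_cN_2$. Condition 4 gives $m\rho\to\infty$. The degree bound in (A.1) gives $z_2\le2\kappa|S_2|\le CqN_2$. Thus $Y_2\asymp m$ and $X_2+Y_2\le Cm$ w.h.p. Since $\psi m/N_2=\rho\nu$, the event in (A.10) implies, outside an event of vanishing probability,

$$
|(1-x_1)X_2-x_1Y_2|\le C\sqrt{\epsilon\rho\nu m}. \tag{A.11}
$$

There are three cases. Let $c'>0$ be a small constant.

- If $\gamma=1$, then $\nu=\rho$. Given $x_1$ and $X_2$, (A.11) confines $Y_2$ to an interval of length $C\sqrt{\epsilon m}$. The conditional variance of $Y_2$ is at least $cm$, so Lemma 1(c) applies.
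- If $\gamma\le1/2$ and $\gamma z_2\ge c'm\rho$, then $X_2$ has conditional variance at least $c'm\rho/2$. Given $x_1$ and $Y_2$, (A.11) confines it to an interval of length $C\sqrt{\epsilon m\rho}$. Lemma 1(c) applies again.
- If $\gamma\le1/2$ and $\gamma z_2<c'm\rho$, then w.h.p. $X_2\le2c'm\rho$ and $x_1Y_2\ge c''m\rho$, where $c''$ does not depend on $c'$. Take $c'=c''/4$. The left side of (A.11) is then at least $c''m\rho/2\gg\sqrt{m\rho}$, so (A.11) fails.

This proves (A.10). On the event $\|D\|_V^2>\epsilon\psi$, the right side of (A.9) is positive w.h.p. Letting $\epsilon\to0$ completes the proof. ∎

### A.3. Proof of Theorem 2

The graph $Z$ is bipartite, and under Condition 1 it is connected w.h.p. Let $\hat g_2$ be its bipartition, so that Condition 3 holds.

To define $\hat g_3$, divide one side, say $G_1$, into equal halves $S_1,S_2$ whose total degrees $z_1,z_2$ in $Z$ are as close as possible. Start from any halving and exchange nodes one pair at a time until the halves are interchanged. The difference $z_1-z_2$ changes sign along the way. By (A.1), each exchange alters it by at most $4\kappa$. Hence the best halving has $|z_1-z_2|\le4\kappa$. The remaining partitions are arbitrary.

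Only the blocks joining $S_1$ and $S_2$ to $G_2$ have nonzero entries. Each has $N=n^2/8$ pairs, and $z_t=qN\{1+o_p(1)\}$. Use the notation of Section A.2, now with $m=\pi_cN$. Conditional means and variances give

$$
X_1-X_2=O_p(\sqrt{m\rho\nu}),\qquad Y_1-Y_2=O_p(\sqrt m),\qquad v_1-v_2=O_p(n).
$$

Moreover, $X_t\asymp m\rho$, $Y_t\asymp m$ and $v_t\asymp n^2$ w.h.p. Since $\psi=O(\rho)$ by assumption,

$$
\theta:=x_1-x_2=\frac{(X_1-X_2)Y_2+X_2(Y_2-Y_1)}{f_1f_2}=O_p(\sqrt\psi/n)=O_p(\sqrt\rho/n).
$$

Given $X_1$, $X_2>0$ and $Y_2$, the equation $\theta=0$ determines $Y_1$. Lemma 1(c) thus gives $\mathrm{pr}(\theta=0)\to0$.

Put $w=f_2/(f_1+f_2)=1/2+o_p(1)$. Then $D_1=w\theta$ and $D_2=-(1-w)\theta$. Let $\delta$ denote the common value of $\hat P_2-P$ on the two blocks. Identity (A.4) becomes

$$
L_3-L_2=\theta^2\{w^2v_1+(1-w)^2v_2\}+2\theta\delta\{wv_1-(1-w)v_2\}-2\theta\,\Xi,
$$

where $\Xi=w\Xi_1-(1-w)\Xi_2$, and $\Xi_t$ is the sum of $A_{ij}-P_{ij}$ over the validation pairs of block $t$.

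We have $wv_1-(1-w)v_2=O_p(n/\sqrt{\pi_c})$. By (A.5), its product with $\delta$ is $O_p(\sqrt\rho/\pi_c)=o_p(n\sqrt\rho)$. Consequently,

$$
L_3-L_2\le|\theta|\{\Lambda n\sqrt\rho-2\,\mathrm{sign}(\theta)\,\Xi\}
$$

for a $\mathcal G$-measurable $\Lambda=O_p(1)$.

Given $\mathcal G$, the variable $\Xi/(n\sqrt\rho)$ is centered and asymptotically normal by the Berry–Esseen theorem, with variance bounded away from zero. Hence $\liminf\mathrm{pr}(L_3<L_2)>0$. Step 1 of Section A.2 gives $L_1>L_2$ w.h.p., and the result follows. ∎

### A.4. Lemmas for rank selection

Assume Conditions 1 and 5. Let the orthonormal columns of $U\in\mathbb R^{n\times K}$ be eigenvectors of $Q$ for its nonzero eigenvalues. Put $\Pi=UU^\top$ and $\Pi^\perp=I-\Pi$. Let $\hat\Pi$ be the projection onto the span of $u_1,\dots,u_K$, and put $M=Z_K-Q$.

Let $\kappa_i=\sum_jQ_{ij}\le\kappa$. Row $i$ of $Q$ has squared norm at most $q\kappa_i$, and $s_K(Q)\ge c_0\kappa$. The rows $U_i$ of $U$ therefore satisfy

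$$
\|U_i\|^2\le\frac{q\kappa_i}{c_0^2\kappa^2}=\frac{\kappa_i}{c_0^2n\kappa}\le\frac Cn. \tag{A.12}
$$

Also, $M$ has rank at most $2K$ and $\|M\|\le|\mu_{K+1}|+\|W\|\le2\|W\|$. So we always have

$$
\|M\|_F\le C\|W\|. \tag{A.13}
$$

**Lemma 3.** *The following hold w.h.p.*

*(a) $|\mu_k|\asymp\kappa$ for $k\le K$, and $|\mu_k|\asymp\sqrt\kappa$ for $K<k\le R$.*

*(b) $\|\Pi^\perp\hat\Pi\|=\|\Pi(I-\hat\Pi)\|\le C/\sqrt\kappa$.*

*(c) $M=\Gamma U^\top+U\Gamma^\top+M_1$, where each row of $\Gamma$ has norm at most $C\sqrt{\log n}$, and $\|M_1\|_F\le C$. In particular, $\max_{i,j}|M_{ij}|\le C$.*

*Proof.* Weyl's inequality and (A.1) give all of (a) except the lower bound for $k>K$. For that bound, note that

$$
E\sum_{i,j}Z_{ij}\ge\|Q\|_F^2/q-\kappa\ge(c_0^2n-1)\kappa.
$$

Thus $\|W\|_F^2\ge c_0^2\sum_{i,j}Z_{ij}\ge cn\kappa$ w.h.p. Since $\|W\|_F^2\le(R+K)\|W\|^2+ns_{R+K}(W)^2$, Weyl's inequality gives $|\mu_R|\ge s_{R+K}(W)\ge c\sqrt\kappa$.

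For (b), the identity $\Pi^\perp Z\hat\Pi=\Pi^\perp W\hat\Pi$ gives $\|\Pi^\perp\hat\Pi\|\le\|W\|/|\mu_K|$. The two norms in (b) agree because the projections have equal rank.

For (c), we have

$$
M\Pi=W\Pi-(Z-Z_K)\Pi,\qquad \Pi^\perp M\Pi^\perp=\Pi^\perp Z_K\Pi^\perp.
$$

By (A.1), (a) and (b), both $(Z-Z_K)\Pi$ and $\Pi^\perp Z_K\Pi^\perp$ have bounded norm. They also have bounded rank. Hence $M=W\Pi+\Pi W-\Pi W\Pi+M_1$ with $\|M_1\|_F\le C$. Take $\Gamma=WU-\Pi WU/2$. The rows of $WU$ have norm at most $C\sqrt{\log n}$ w.h.p., by Hoeffding's inequality. The rows of $\Pi WU$ are bounded by (A.1) and (A.12). ∎

The next lemma shows that a vector supported on few nodes spreads out under two applications of $W$.

**Lemma 4.** *Let $s=s_n\ge1$ satisfy $s\log n=o(\kappa)$, and fix $c_2>0$. There is $c_3>0$ such that, w.h.p., the following hold uniformly over sets $S$ with $|S|\le s$ and vectors $a$ supported on $S$ with $\|a\|\le1$. Let $J=S^c$, and let $y$ equal $Wa$ on $J$ and zero on $S$. Then*

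*(a) $\|Wa-y\|+\|\Pi Wa\|=o(\sqrt\kappa)$;*

*(b) $\|\Pi Wy\|=o(\kappa)$;*

*(c) if $\|y\|\ge c_2\sqrt\kappa$, then $\|(Wy)_J\|\ge c_3\kappa$.*

*Proof.* By (A.1), it suffices to treat $a$ in a $1/n$-net of the unit ball of $\mathbb R^S$, with $c_2$ replaced by $c_2/2$ in (c). There are at most $n^{3s}$ such pairs $(S,a)$.

For a fixed vector $h$ and a fixed matrix $F$ with $\|F\|\le1$, the quantity $\|FWh\|$ is a convex, $\sqrt2\|h\|$-Lipschitz function of the entries of $W$ above the diagonal. We apply Lemma 1(b) with $t=2\sqrt{s\log n}=o(\sqrt\kappa)$. This permits a union bound over all $(S,a)$.

For any fixed unit vector $h'$, we have $E(h'^\top Wh)^2\le C\|h\|^2$. Hence $E\|(Wa)_S\|^2\le Cs$ and $E\|U^\top Wa\|^2\le C$. This proves (a).

Now condition on the entries of $W$ that have an index in $S$. Then $y$ is fixed, and $W_{JJ}$ keeps its law. The same argument gives $\|U_J^\top W_{JJ}y_J\|\le Ct\|y\|=o(\kappa)$, where $U_J$ consists of the rows of $U$ in $J$. By (A.12),

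$$
\|U_S^\top W_{SJ}y_J\|\le C\sqrt{s/n}\,\kappa=o(\kappa).
$$

This proves (b).

For (c), let $I_\tau=\{j:\kappa_j\le\tau\kappa\}$ for a constant $\tau>0$. If $j\in I_\tau$, then (A.12) gives

$$
Q_{ij}\le\|Q\|\|U_i\|\|U_j\|\le C\sqrt\tau\,q.
$$

Hence $E\|(Wa)_{I_\tau}\|^2\le C\sqrt\tau\,\kappa+1$. By Lemma 1(b), we can fix $\tau$ so small that $\|y_{I_\tau}\|\le c_2\sqrt\kappa/4$ for all net points, w.h.p.

If $\|y\|\ge c_2\sqrt\kappa/2$, then $\sum_{j\notin I_\tau}y_j^2\ge c_2^2\kappa/8$. Conditionally on the entries with an index in $S$,

$$
E\|W_{JJ}y_J\|^2\ge\sum_{j\in J}y_j^2\sum_{i\in J\setminus\{j\}}Q_{ij}(1-Q_{ij})\ge c_0(\tau\kappa-s-1)\,c_2^2\kappa/8.
$$

The deviation allowed by Lemma 1(b) is $Ct\|y\|=o(\kappa)$. This proves (c). ∎

**Lemma 5.** *Let $K<r\le R$ and $D=Z_r-Z_K$. Then $\|D\|_V^2\ge c\kappa$ w.h.p.*

*Proof.* Put $x_i=\sum_{K<k\le r}u_{ki}^2$. Then $\sum_ix_i\le R$, and Lemma 3(a) gives $D_{ij}^2\le C\kappa x_ix_j$. Define

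$$
\eta=\begin{cases}\kappa^{-3/5},&\kappa\ge\log^3n,\\ (\log n/\kappa)^{1/2},&\kappa<\log^3n,\end{cases}
\qquad S=\{i:x_i>\eta\},\qquad J=S^c.
$$

In both cases $\eta\to0$, and $|S|\le s:=\lceil R/\eta\rceil$ with $s\log n=o(\kappa)$.

**Step 1: $\|D_{JJ}\|_F\ge c\sqrt\kappa$.** Let $\mathcal U$ be the span of $u_{K+1},\dots,u_r$, and fix a small $\epsilon>0$.

Suppose first that every unit vector $v\in\mathcal U$ has $\|v_J\|\ge\epsilon$. Then the rows in $J$ of the matrix $(u_{K+1},\dots,u_r)$ form a matrix with smallest singular value at least $\epsilon$. Hence $\|D_{JJ}\|_F\ge\epsilon^2|\mu_r|$, as required.

Otherwise, take a unit $v\in\mathcal U$ with $\|v_J\|<\epsilon$. Choose $c_2$ so that $|\mu_R|\ge2c_2\sqrt\kappa$. Let $a$ equal $v$ on $S$ and zero on $J$, and define $y$ as in Lemma 4. For every $h\in\mathcal U$ we have $Zh\in\mathcal U$, so Lemma 3 gives

$$
\|Zh-\Pi^\perp Wh\|=\|\Pi Zh\|\le C\|h\|. \tag{A.14}
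$$

Put $z=Zv\in\mathcal U$, so that $2c_2\sqrt\kappa\le\|z\|\le C\sqrt\kappa$. By (A.14) and Lemma 4(a),

$$
\|z-y\|\le\{C\epsilon+o(1)\}\sqrt\kappa. \tag{A.15}
$$

For small $\epsilon$, this gives $\|y\|\ge c_2\sqrt\kappa$. Since $Dz=Zz$, we may apply (A.14) to $z$. Together with (A.15) and Lemma 4(b) and (c), this yields

$$
\|(Dz)_J\|\ge\{c_3-C\epsilon-o(1)\}\kappa.
$$

On the other hand, $(Dz)_J=D_{JJ}z_J+D_{JS}z_S$. Because $y_S=0$, (A.15) gives $\|D_{JS}z_S\|\le\{C\epsilon+o(1)\}\kappa$. The constants $c_3$ and $C$ do not depend on $\epsilon$. For a sufficiently small fixed $\epsilon$, we obtain $\|D_{JJ}\|\,\|z\|\ge c_3\kappa/2$. Thus $\|D_{JJ}\|_F\ge c\sqrt\kappa$.

**Step 2: $\langle\widetilde W_{JJ},D_{JJ}\circ D_{JJ}\rangle\le o(\kappa)$.** If $\kappa\ge\log^3n$, expand

$$
D\circ D=\sum_{K<k,l\le r}\mu_k\mu_l(u_k\circ u_l)(u_k\circ u_l)^\top.
$$

The inner product is then at most $C\kappa\|\widetilde W\|\sum_{i\in J}x_i^2\le C\kappa^{3/2}\eta=o(\kappa)$.

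Now let $\kappa<\log^3n$. Entrywise, $\widetilde W\le Z+I$. It therefore suffices to show that $\bar x^\top(Z+I)\bar x=o(1)$, where $\bar x$ equals $x$ on $J$ and zero on $S$. We have $\|\bar x\|^2\le R\eta$. By the degree bound in (A.1), the terms involving an entry $\bar x_j\le\kappa^{-2}$ contribute at most $4R/\kappa$ to $\bar x^\top Z\bar x$.

The remaining entries lie on at most $R\kappa^2\le R\log^6n$ nodes. The probability that some set of $t\le R\log^6n$ nodes spans at least $2t$ edges of $Z$ is at most

$$
\sum_{1\le t\le R\log^6n}n^t(t^2q)^{2t}=\sum_{1\le t\le R\log^6n}(t^4\kappa^2/n)^t\to0.
$$

So, w.h.p., every subgraph on the remaining nodes has a node of degree at most three. These nodes can thus be ordered so that each has at most three later neighbors among them. Their contribution to $\bar x^\top Z\bar x$ is at most $6R\eta=o(1)$.

**Step 3.** Apply (A.2) to the matrix $X$ that equals $D\circ D$ on $J\times J$ and zero elsewhere. By Steps 1 and 2, the conditional mean is at least $c\kappa$. The conditional variance is at most

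$$
\max_{i,j\in J}D_{ij}^2\,\|D\|_F^2\le C\kappa^2\eta^2=o(\kappa^2).
$$

Since $\|D\|_V^2\ge\sum_{i<j}V_{ij}X_{ij}$, Chebyshev's inequality completes the proof. ∎

### A.5. Proof of Theorem 3

Fix $r\ne K$, and put $D=Z_r-Z_K$. By (A.4),

$$
\Delta:=\pi^2(L_r-L_K)=\|D\|_V^2+2\langle D,M\rangle_V-2\pi\langle D,A-P\rangle_V. \tag{A.16}
$$

The last term is $O_p(\|D\|_V)$ by (A.3). We first show that

$$
\mathrm{pr}(\Delta\ge c\kappa)\to1. \tag{A.17}
$$

**Step 1: $r>K$.** Here $\|D\|_F\le C\sqrt\kappa$. By Lemma 5, it suffices to prove that $\langle D,M\rangle_V=o_p(\kappa)$. We apply (A.2) with $X=D\circ M$.

Since $\langle D,Z_K\rangle=0$, Lemma 3 gives

$$
|\langle D,M\rangle|=|\langle D,Q\rangle|\le\sum_{K<k\le r}|\mu_k|\,\|Q\|\,\|\Pi u_k\|^2\le C\sqrt\kappa.
$$

The entries of $\widetilde W$ are bounded, so $|\langle\widetilde W,D\circ M_1\rangle|\le C\|D\|_F\|M_1\|_F\le C\sqrt\kappa$. Write $\Gamma^l$ and $U^l$ for the columns of $\Gamma$ and $U$. By (A.1), (A.12) and Lemma 3(c),

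$$
|\langle\widetilde W,D\circ(\Gamma U^\top)\rangle|
=\Big|\sum_{K<k\le r}\sum_{l\le K}\mu_k(u_k\circ\Gamma^l)^\top\widetilde W(u_k\circ U^l)\Big|
\le C\kappa\sqrt{\frac{\log n}{n}}.
$$

The term with $U\Gamma^\top$ is the same by symmetry. Thus the conditional mean in (A.2) is $o(\kappa)$. The conditional variance is at most $\max_{i,j}M_{ij}^2\,\|D\|_F^2\le C\kappa$. This proves (A.17) for $r>K$.

**Step 2: $r<K$.** Put $G=\Pi Z_r\Pi-Q$. Since $\Pi Z_r\Pi$ has rank less than $K$, we have $\|G\|_F\ge c_0\kappa$. Also $\|G\|\le C\kappa$.

The matrix $G$ has rank at most $K$, and its range lies in that of $U$. By (A.12), its unit eigenvectors in that range have entries bounded by $C/\sqrt n$, and $|G_{ij}|\le Cq$. Expanding $G\circ G$ as in Lemma 5 gives

$$
|\langle\widetilde W,G\circ G\rangle|\le C\kappa^{5/2}/n=o(\kappa^2),\qquad \|G\circ G\|_F^2\le Cq^2\kappa^2=o(\kappa^4).
$$

By (A.2), $\|G\|_V\ge c\kappa$ w.h.p. Lemma 3 and (A.13) give

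$$
\|D-G\|_F\le\|Z_r-\Pi Z_r\Pi\|_F+\|M\|_F\le C\sqrt\kappa.
$$

Hence $\|D\|_V\ge c\kappa$, and (A.16) gives $\Delta\ge c\kappa^2$ w.h.p. This proves (A.17) for $r<K$.

**Step 3: averaging over splits.** From (A.16), the negative part of $\Delta$ satisfies

$$
\Delta_-\le\|M\|_F^2+2\pi|\langle D,A-P\rangle_V|.
$$

Use (A.3), (A.13), the bound $\|D\|_F^2\le R(\kappa+\|W\|)^2$ and $E\|W\|^4\le C\kappa^2$. They give $E\Delta_-^2\le C\kappa^2$. By (A.17) and the Cauchy–Schwarz inequality,

$$
E(c\kappa-\Delta)_+\le c\kappa\,\mathrm{pr}(\Delta<c\kappa)+\{E\Delta_-^2\;\mathrm{pr}(\Delta<0)\}^{1/2}=o(\kappa).
$$

Let $\bar\Delta$ be the average of $\Delta$ over the $H$ splits. Its terms have a common law, so convexity gives $E(c\kappa-\bar\Delta)_+=o(\kappa)$, whatever their dependence. Markov's inequality yields $\mathrm{pr}(\bar\Delta\le0)\to0$. A union bound over $r\le R$ completes the proof. ∎

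## References

Abbe, E. and Sandon, C. (2015). Community detection in general stochastic block models: fundamental limits and efficient algorithms for recovery. *Proc. 56th IEEE FOCS*, 670–688.

Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* **44**, 2479–2506.

Chakrabarty, S., Sengupta, S. and Chen, Y. (2025). Network cross-validation and model selection via subsampling. arXiv:2504.06903.

Chen, F., Roch, S., Rohe, K. and Yu, S. (2021). Estimating graph dimension with cross-validated eigenvalues. arXiv:2108.03336.

Chen, K. and Lei, J. (2018). Network cross-validation for determining the number of communities in network data. *J. Am. Statist. Assoc.* **113**, 241–251.

Feng, Y. and Yu, Y. (2019). The restricted consistency property of leave-$n_v$-out cross-validation for high-dimensional variable selection. *Statistica Sinica* **29**, 1607–1630. arXiv:1308.5390.

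Jin, J., Ke, Z. T., Luo, S. and Wang, M. (2023). Optimal estimation of the number of network communities. *J. Am. Statist. Assoc.* **118**, 2101–2116.

Jin, S., Miao, K. and Su, L. (2021). On factor models with random missing: EM estimation, inference, and cross validation. *J. Econometrics* **222**, 745–777.

Le, C. M. and Levina, E. (2022). Estimating the number of communities by spectral methods. *Electron. J. Statist.* **16**, 3315–3342.

Lei, J. (2016). A goodness-of-fit test for stochastic block models. *Ann. Statist.* **44**, 401–424.

Lei, L. (2019). Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.

Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission: splitting a single data point. *J. Am. Statist. Assoc.* **120**, 135–146.

Li, T., Levina, E. and Zhu, J. (2020). Network cross-validation by edge sampling. *Biometrika* **107**, 257–276.

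Owen, A. B. and Perry, P. O. (2009). Bi-cross-validation of the SVD and the nonnegative matrix factorization. *Ann. Appl. Statist.* **3**, 564–594.

Shao, J. (1993). Linear model selection by cross-validation. *J. Am. Statist. Assoc.* **88**, 486–494.

Su, L., Wang, W. and Zhang, Y. (2020). Strong consistency of spectral clustering for stochastic block models. *IEEE Trans. Inform. Theory* **66**, 324–338.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* **81**, 73–205.

Wang, Y. X. R. and Bickel, P. J. (2017). Likelihood-based model selection for stochastic block models. *Ann. Statist.* **45**, 500–528.

Wang, Z. and Wang, J. (2026). Fission cross-validation for binary networks. arXiv:2612.01092.

Yang, B., Chen, Y. and Yang, Y. (2025). Penalized network cross-validation for nested models by edge-sampling. arXiv:2506.14244.
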